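# Exact $t$-Values for Differentially Private Ordinary Least Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffet showed that $t$-values computed from a private Gaussian projection of regression data follow the $T$-distribution approximately, provided the rows are bounded and the data is well conditioned. We give an $(\epsilon,\delta)$-differentially private projection after which the Gaussian linear model holds *exactly*, for every design and with no bound on the data. All $t$-tests and $F$-tests on the release therefore have exactly their nominal level. For $n$ rows and $p$ features with leverage at most $L$, the variance of every contrast grows by a factor of $1+O(L\sqrt{p\lambda}/\epsilon+L\lambda^2/\epsilon^2)$, where $\lambda=\ln(n/\delta)$. We prove a lower bound that matches the first term and is within one logarithmic factor of the second. The two bounds agree up to a constant when $\delta$ and $L/\epsilon^2$ are inverse polynomials in $n$.

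## 1. Introduction

A user of Ordinary Least Squares (OLS) usually wants to know which coefficients can be told apart from zero, and finds out by comparing a $t$-value with the $T$-distribution. When the data is sensitive, one would like to publish a single private data set on which anyone can make such comparisons with ordinary software.

Sheffet [She17] showed that this is possible approximately. His algorithm multiplies the data $A=[X;y]$ by an $r\times n$ Gaussian matrix. His main theorem says that, with high probability, the $t$-value of the product has density between $e^{-a}\,\mathsf{PDF}_{T_{r-p}}(x)$ and $e^{a}\,\mathsf{PDF}_{T_{r-p}}(e^{-a}x)$, where $a=\frac{r-p}{n-p}$. This approximation degrades as $r$ approaches $n$, which is where the confidence intervals become short. The theorem also needs a bound on the rows and a large least singular value, and it gives no $t$-values when the data fails that condition. We remove these limitations.

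**The Algorithm.** Our algorithm has five steps, specified in Appendix A.1.

1. Privately choose a design $\tilde X$ whose Gram matrix is slightly smaller than $X^\top X$.
2. Trim the rows that are far from a private robust fit.
3. Apply a random orthogonal map, conditioned to send $X$ to $\tilde X$ stacked on a *hold-out*. The responses in the top part are the candidate release.
4. Check against the hold-out that the trimmed rows really are outliers.
5. Accept the candidate with the posterior probability that nothing was trimmed.

Step 3 preserves the model, but it is private only on data without outliers. Step 2 restores privacy and slightly distorts the model. Step 5 cancels that distortion exactly. Step 4 ensures that the acceptance probability is close to 1 on *every* input, so the cancellation costs almost no privacy.

**Our Contribution and Organization.** Section 3 states the main theorem and its consequences for intervals and tests. Section 4 gives the lower bound. Proofs are in the appendices. The table compares the results for leverage $L\asymp p/n$ and $\delta\le1/n$.

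| | [She17] | This paper |
|---|---|---|
| Law of the $t$-value | $T_{r-p}$ up to $e^{\pm a}$ | exactly $T_{r-p}$ |
| Needed for validity | bounded rows, large $\sigma_{\min}(A)$ | the model only |
| Relative excess variance | $\Omega\big(\frac{p^2\lambda}{n\epsilon^2}\big)$ | $O\big(\frac{p^{3/2}\sqrt\lambda}{n\epsilon}+\frac{p\lambda^2}{n\epsilon^2}\big)$ |

**Discussion.** Gaussian sketches have exact pivots for the *sample* coefficient $\hat\beta$ [AAR21, BA23], but their usual $t$-value for $\beta$ is only approximate. Recent private sketches address prediction error [LSS+26]. Other private methods simulate a null distribution [AV22], give asymptotic intervals [LSB25], or release one coefficient [ADT25, BLMS26].

The closest estimator is that of Brown et al. [BHH+24]. Given a bound on the residuals, and for $L=O(\epsilon^2/\ln^2(1/\delta))$, it attains the second term of our variance bound. It releases neither standard errors nor a pivot. Zare Moayedi, Yassaee and Ebrahimi [ZYE26] use an exact correction to obtain exactly independent private samples from i.i.d. Gaussian input. Our design is arbitrary, and we know of no earlier private release that reproduces the linear model exactly in that setting.

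Several ingredients are borrowed. The Gram estimate in Step 1 is the stable covariance estimator of Brown, Hopkins and Smith [BHS23], combined with Gaussian sampling [BBDS12, AKT+23]. We reprove the form we need. Step 2 applies propose-test-release [DL09], with the score of [BHS23], to Huber's Proposal 2 [Hub81]. Orthogonal maps are familiar from matrix masking [DWMC22] and data thinning [DNG+24]. The new parts of the upper bound are the conditioned projection, its privacy analysis, and Steps 4 and 5.

One feature of [She17] is lost: the response column must be named before the release. Any subset of the other columns may still serve as regressors.

## 2. Preliminaries and OLS Background

**Notation.** The rows of $A=[X;y]$ are $(x_j,y_j)\in\mathbb R^{p+1}$. For a set $S$ of rows let $G_S=\sum_{j\in S}x_jx_j^\top$. We call $S$ *$L$-spread* if $G_S\succ0$ and $x_j^\top G_S^{-1}x_j\le L$ for all $j\in S$. This forces $L\ge p/n$. Throughout, $0<\epsilon\le1$, $0<\delta\le\frac12$, $\lambda=\ln(n/\delta)$, and
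$$L\ge p/n,\qquad L\sqrt{p\lambda}+L\lambda+\lambda^2/n\le c_0\epsilon \tag{1}$$
for a small absolute constant $c_0$. Constants in $O(\cdot)$ do not depend on $c_0$. We write $o(1)$ for a quantity that tends to 0 with $c_0$, uniformly in all other parameters. For example, $1/\lambda=o(1)$.

**Distributions.** Each of the following standard bounds fails with probability $O(e^{-\lambda})$.

- For a uniform unit vector $\omega\in\mathbb R^N$ and fixed $q$, $|\langle q,\omega\rangle|\le\|q\|\sqrt{2\lambda/N}$. Here the failure probability is at most $2e^{-\lambda}$.
- For independent $Z_a\sim\chi^2_d$, $|\sum_a\theta_a(Z_a-d)|=O(\|\theta\|_2\sqrt{d\lambda}+\|\theta\|_\infty\lambda)$ [LM00].
- The singular values of a standard Gaussian $d\times p$ matrix, $d\ge p$, lie in $\sqrt d\pm(\sqrt p+\sqrt{2\lambda})$ [DS01].

The first $r<N$ coordinates of $\omega$ have density $\frac{\nu_{N-r}}{\nu_N}(1-\|z\|^2)^{(N-r)/2-1}$, where $\nu_N=\pi^{N/2}/\Gamma(N/2)$.

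**Differential Privacy.** Neighboring inputs $A,A'$ differ in one row, always called row $i$. An algorithm $M$ is $(\epsilon,\delta)$-differentially private if $\Pr[M(A)\in E]\le e^\epsilon\Pr[M(A')\in E]+\delta$ for all neighbors and events. For inputs differing in $g$ rows, the same then holds with parameters $(g\epsilon,\,ge^{g\epsilon}\delta)$.

In the proofs, *private* means $(O(\epsilon),O(\delta))$-differentially private. It suffices that the log-likelihood ratio be $O(\epsilon)$ with probability $1-O(\delta)$ in each direction. This covers a Gaussian whose mean moves by $O(\epsilon/\sqrt\lambda)$ standard deviations. Privacy survives a bounded number of compositions, and survives changing the output with probability $O(\delta)$ on each input.

When composing, we may assume that a property which an earlier step guarantees with probability one holds for *both* neighbors. Indeed, an output that is impossible under $A'$ has probability $O(\delta)$ under $A$.

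**Background on OLS.** The model is $y\sim\mathcal N(X\beta,\sigma^2I)$. For a full-rank design with $N+p$ rows, $W=A^\top A$ determines the Gram matrix $G$, the estimate $\hat\beta$, the residual sum of squares $\rho$, and $\hat\sigma^2=\rho/N$. The response vectors with a given $W$ form a sphere, which we call a *fiber*. Under the model, $y$ is uniform on its fiber given $W$.

Suppose we add ($\varsigma=1$) or delete ($\varsigma=-1$) a row with $h=x^\top G^{-1}x$ and residual $e$. Then
$$\det G\mapsto(1+\varsigma h)\det G,\qquad \rho\mapsto\rho+\frac{\varsigma e^2}{1+\varsigma h},\qquad e\mapsto\frac e{1+\varsigma h}.\tag{2}$$
Adding a set $J$ of rows increases $\rho$ by $e_J^\top(I+X_JG^{-1}X_J^\top)^{-1}e_J$.

## 3. OLS over Projected Data

For a release $[\tilde X;\tilde y]$ with $r$ rows, let $\tilde G=\tilde X^\top\tilde X$, $\tilde\beta=\tilde G^{-1}\tilde X^\top\tilde y$ and $\tilde\sigma^2=\|\tilde y-\tilde X\tilde\beta\|^2/(r-p)$.

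**Theorem 3.1.** *Assume (1). There is an algorithm that outputs either $\bot$ or an $r$-row matrix $[\tilde X;\tilde y]$ with $\tilde G\succ0$, and has the following properties.*

*(i) It is $(\epsilon,\delta)$-differentially private on all of $\mathbb R^{n\times(p+1)}$.*

*(ii) Let $X$, $\beta$ and $\sigma>0$ be arbitrary, and let $y\sim\mathcal N(X\beta,\sigma^2I)$. The law of $\tilde X$, counting $\bot$ as a value, does not depend on $(\beta,\sigma)$. Given $\tilde X\ne\bot$, we have $\tilde y\sim\mathcal N(\tilde X\beta,\sigma^2I_r)$. In particular, for every $v\ne0$,*
$$\frac{v^\top(\tilde\beta-\beta)}{\tilde\sigma\sqrt{v^\top\tilde G^{-1}v}}\sim T_{r-p}\quad\text{exactly.}$$

*(iii) Suppose also that some $L$-spread set $S$ omits at most $\lambda/\epsilon$ rows. Then the output is $\bot$ with probability at most $\delta$, and otherwise*
$$\tilde G\succeq\frac{G_S}{1+\eta},\qquad\eta=O\Big(\frac{L\sqrt{p\lambda}}\epsilon+\frac{L\lambda^2}{\epsilon^2}\Big).$$

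*(iv) The number of rows satisfies $r\ge n-p-O(\lambda^3/\epsilon^2)$ and $r-p=\Omega(\min\{n,\epsilon^2n^2/\lambda^3\})$.*

**Corollary 3.2.** *Let $c_\alpha$ be the two-sided critical value of $T_{r-p}$. Given $\tilde X$, the interval $v^\top\tilde\beta\pm c_\alpha\tilde\sigma\sqrt{v^\top\tilde G^{-1}v}$ covers $v^\top\beta$ with probability exactly $1-\alpha$. Under (iii), every $v^\top\tilde\beta$ has conditional variance at most $1+\eta$ times that of non-private OLS on $S$.*

**Comparison with Existing Bounds.** No better analysis can make the $t$-value of the Gaussian projection $\Pi$ exact. Let $M=\Pi X$. As shown in [She17], given $M$ and $\rho$,
$$\tilde\beta_j-\beta_j\sim\mathcal N\big(0,\ \sigma^2(G^{-1})_{jj}+\rho\,(M^\top M)^{-1}_{jj}\big),$$
independently of $\tilde\sigma^2\sim\rho\chi^2_{r-p}/(r-p)$. Also $(G^{-1})_{jj}/(M^\top M)^{-1}_{jj}\sim\chi^2_{r-p+1}$. So that $t$-value is distributed as
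$$T_{r-p}\cdot\sqrt{1+\chi^2_{r-p+1}/\chi^2_{n-p}}$$
with independent variables (compare [BA23]), and the relative excess variance is $\frac{n-p}{r-p-1}$.

With row bound $B$, all leverages are at most $B^2/\sigma_{\min}(A)^2$. Hence the singular-value condition of [She17] forces $L(\sqrt{r\ln(1/\delta)}+\ln(1/\delta))=O(\epsilon)$, where $L$ is the largest leverage. This gives the entry in the table. For $p\ge\lambda$ and $\delta\le1/n$, it also implies (1) up to the constant.

**Rejecting the Null Hypothesis.** The sample size needed to detect a nonzero coefficient no longer involves a condition number.

**Corollary 3.3.** *Let the rows of $X$ be i.i.d. $\mathcal N(0,\Sigma)$, let $\delta\le\alpha\le\frac12$, and put $n_0=\sigma^2(\Sigma^{-1})_{jj}\ln(1/\alpha)/\beta_j^2$. For a suitable $L=O((p+\lambda)/n)$, the level-$\alpha$ test on the release rejects $\beta_j=0$ with the correct sign, with probability $1-\alpha-O(\delta)$, once*
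$$n\ge C\Big(n_0+\frac{\lambda\sqrt{n_0(p+\lambda)}}\epsilon+\frac{(p+\lambda)(\sqrt{p\lambda}+\lambda)}\epsilon\Big).$$

*Proof.* The last term gives (1). With probability $1-O(\delta)$ we have $G\succeq n\Sigma/2$ and $x_l^\top\Sigma^{-1}x_l=O(p+\lambda)$ for all $l$, so the rows are $L$-spread. Since $r-p=\Omega(\lambda)$, we have $c_\alpha=O(\sqrt{\ln(1/\alpha)})$, and $\tilde\sigma=O(\sigma)$ with probability $1-O(\delta)$. The half-width of the interval is then $O(|\beta_j|\sqrt{(1+\eta)n_0/n})<|\beta_j|/2$. ∎

The corresponding privacy term in [She17] is at least of order $p\sqrt{(p+n_0)\ln(1/\delta)}/\epsilon$, and it grows with the condition number.

### 3.1 Setting the Value of $L$

The choice of $L$ within (1) never affects privacy or validity, and it can be made from the data. Consider the values $L=p/n,\,2p/n,\,4p/n,\dots$ that satisfy (1). Step 1 gives each a score of sensitivity 2 (Appendix A). At privacy cost $O(\epsilon)$, AboveThreshold [DR14] finds the first score below $2\lambda/\epsilon$, up to error $\lambda/(2\epsilon)$, with probability $1-\delta$.

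Suppose an $L^*$-spread set $S$ omits at most $\lambda/\epsilon$ rows, and $2L^*$ satisfies (1). Then the selected value is at most $2L^*$ and passes the test of Step 1. That step discards $O(\lambda/\epsilon)$ rows, which shrinks $G_S$ by at most a factor $1-O(L^*\lambda/\epsilon)$. The selection reads only $X$, so (ii) is unaffected. Thus an algorithm given only $\epsilon$ and $\delta$ attains the bound in (iii) for $L^*$, with probability $1-O(\delta)$.

## 4. The Cost of an Exact Release

**Theorem 4.1.** *Assume (1), $L\ge4p/n$ and $\delta\le n^{-2}$. Consider an $(\epsilon,\delta)$-differentially private algorithm, with any number of output rows. Suppose that, whenever the rows of $X$ are $L$-spread, it satisfies (ii) and outputs $\tilde G\succeq X^\top X/(1+\eta)$ with probability at least $0.99$. Then*
$$\eta=\Omega\Big(\frac{L\sqrt{p\lambda}}\epsilon+\gamma_0\ln\Big(2+\frac1{\gamma_0}\Big)\Big),\qquad\gamma_0=\frac{L\lambda}{\epsilon^2}.$$

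Under these assumptions Theorem 3.1 is optimal up to a constant when $p\ge\lambda^3/\epsilon^2$. It is also optimal up to a constant when $\ln(1/\gamma_0)=\Omega(\lambda)$, for instance when $\delta$ and $L/\epsilon^2$ are inverse polynomials in $n$. Elsewhere a factor of at most $O(\lambda/\ln(2+1/\gamma_0))$ separates the bounds, and we have not closed that gap. We do not claim that (iv) is optimal.

## Appendix A. Proof of Theorem 3.1

We assume $\delta\le1/10$ and prove the theorem with $O(\epsilon)$ and $O(\delta)$ as the privacy parameters and $O(\delta)$ as the failure probability. Dividing $\epsilon$ and $\delta$ by a constant then gives the statement.

### A.1 The Algorithm in Full

Set
$$k=\lceil8\lambda/\epsilon\rceil,\qquad K=4\sqrt\lambda,\qquad L_*=L+K^2/n,\qquad \eta_0=5L(\sqrt{p\lambda}+\lambda)/\epsilon,$$
$$\gamma=L\lambda^2/\epsilon^2,\qquad\kappa=\lambda^3/(\epsilon^2n),\qquad r=\lfloor(n-p-2k)/(1+\kappa)\rfloor .$$

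The *score* of nested sets of rows $S_0\subseteq\dots\subseteq S_k$ is $\min\{k,\min_\ell(\ell+n-|S_\ell|)\}$. To *test* the sets, add noise with density proportional to $e^{-\epsilon|t|}$ on $(-k/4,k/4)$, and abort if the result exceeds $3k/4$. To abort is to output $\bot$.

**Step 1.** For $0\le\ell\le2k+1$, let $S_\ell$ be the union of all $\frac L{1-\ell L}$-spread sets. Test $S_0,\dots,S_k$. Put $\bar G=\frac1k\sum_{\ell=k+1}^{2k}G_{S_\ell}$. Let $\hat G$ be the average of $gg^\top$ over $r_0=\lceil\epsilon^2/(L^2\lambda)\rceil$ independent draws $g\sim\mathcal N(0,\bar G)$. Abort unless $(1-\eta_0)\bar G\preceq\hat G\preceq(1+\eta_0)\bar G$. Put
$$D=\{j:x_j^\top\hat G^{-1}x_j\le4L\},\qquad\tilde G=\frac{1-10\eta_0}{1+\gamma}\,\hat G .$$
Let $\tilde X$ be $\tilde G^{1/2}$ padded with zeros to $r$ rows.

**Step 2.** Replace the rows outside $D$ by zero rows. Let $\psi$ clip its argument to $[-4K,4K]$, and let $H(t)=\int_0^t\psi$. For $s>0$ consider the convex function
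$$F(b,s)=\frac{ns}2+\sum_j s\,H(u_j),\qquad u_j=\frac{y_j-x_j^\top b}s .$$
If $F$ has a unique minimizer $(b,s)$, put $V_\ell=\{j:|u_j|\le(1+\ell/k)K\}$ there. Otherwise put $V_\ell=\emptyset$. Test $V_0,\dots,V_k$. With $\tau=K\sqrt{L_*\lambda}/\epsilon$ and standard Gaussians $\xi_0,\xi$, set
$$s_0=s\,e^{\tau\xi_0/\sqrt n},\qquad b_0=b+s_0\tau\hat G^{-1/2}\xi .$$
Abort unless $|s_0/s-1|\le0.05$ and $|x_j^\top(b_0-b)|\le0.1Ks$ for all $j$. Put $J=\{j\in D:|y_j-x_j^\top b_0|>4Ks_0\}$ and $R=D\setminus J$.

**Step 3.** Fix a matrix $X^\circ$ with $|R|-r$ rows and Gram matrix $G_R-\tilde G$. Choose $Q$ uniformly among the orthogonal matrices with $QX_R=\binom{\tilde X}{X^\circ}$, and write $Qy_R=\binom{\tilde y}{y^\circ}$. The hold-out is $[X^\circ;y^\circ]$, and a circle marks its OLS statistics.

**Step 4.** Let $\rho^\bullet$ be the residual sum of squares of the hold-out together with the rows of $J$. Abort unless $\rho^\bullet-\rho^\circ\ge|J|K^2(\sigma^\circ)^2$.

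**Step 5.** Imagine running Steps 2–4 on a uniform point of the fiber of $y_D$. Let $g_I(z)$ be the sub-probability density of completing them with trimmed set $I$ and candidate $z$. Output $[\tilde X;\tilde y]$ with probability $g_\emptyset(\tilde y)/\sum_Ig_I(\tilde y)$, and otherwise abort.

We first check the parameters. By (1), the quantities $kL_*$, $\eta_0$ and $p/n$ are $o(1)$, so $n-p-2k\ge n/2$. For any $N\ge n-p-2k$ and $m=N-r$ we get
$$m\ge\kappa r,\qquad m\ge\tfrac14\min\{n,\lambda^3/\epsilon^2\},\qquad r+1\ge\tfrac14\min\{n,\epsilon^2n^2/\lambda^3\}.$$
By (1), $\epsilon^2n^2/\lambda^3\ge\lambda/c_0^2$. If $p>\lambda$, then $n\ge p/L$ shows that it is also at least $p/c_0^2$. This proves (iv) and
$$\lambda^2/m=o(1)\,\epsilon,\qquad \frac r{Nm}\le\frac{2\epsilon^2}{\lambda^3},\qquad \frac{p+\lambda}r=o(1).\tag{3}$$

**Claim A.1.** *The test always passes if the score is at most $k/2$. If it passes, then $S_k$ omits fewer than $k$ rows. Suppose that, whenever $S_k$ omits fewer than $k$ rows, every neighbor satisfies $S_\ell\setminus\{i\}\subseteq S'_{\ell+1}$ for all $\ell<k$. Then the test is private.*

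*Proof.* The first two statements follow from the support of the noise. The hypothesis makes the scores of neighbors differ by at most 2. A shift by 2 changes the noise density by a factor of at most $e^{2\epsilon}$, outside a set of mass $O(e^{-\epsilon k/4})=O(\delta)$. ∎

### A.2 The Design

**Claim A.2.** *The output $\hat G$ of Step 1 is private. If $S_0$ omits at most $\lambda/\epsilon$ rows, Step 1 aborts with probability $O(\delta)$. If it does not abort, then $D\supseteq S_0$, $|D|>n-k$, and every $R\subseteq D$ with $|D\setminus R|\le k$ satisfies*
$$(1-10\eta_0)\hat G\preceq G_R\preceq(1+10\eta_0)\hat G.\tag{4}$$

*Proof.* Write $L_\ell=L/(1-\ell L)\le2L$. A union of $L_\ell$-spread sets is $L_\ell$-spread. Deleting a row from such a set shrinks its Gram matrix by at most a factor $1-L_\ell$, and $L_\ell/(1-L_\ell)=L_{\ell+1}$. Hence $S_\ell\setminus\{i\}\subseteq S'_{\ell+1}$ for all $\ell\le2k$, and the test is private.

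Suppose the test passes. Then $\bar G\succeq G_{S_k}\succeq(1-2kL)G_{S_{2k+1}}$. So every row of $S_{2k+1}$ has $x^\top\bar G^{-1}x\le3L$.

Write $\bar G=\sum_jw_jx_jx_j^\top$, and take a neighbor that also passes. For $j\ne i$ the inclusions give $|w_j-w_j'|\le1/k$. The weights differ on fewer than $2k$ such rows, and all of these lie in $S_{2k+1}$. It follows that
$$(1-3L)\bar G'\preceq\bar G'-w_i'x_i'x_i'^\top\preceq(1+6L)\bar G,$$
so $w_i'x_i'^\top\bar G^{-1}x_i'\le4L$. Thus $\bar G^{-1/2}(\bar G'-\bar G)\bar G^{-1/2}$ has trace norm at most $13L$.

Let $1+\theta_a$ be the eigenvalues of $\bar G^{1/2}\bar G'^{-1}\bar G^{1/2}$, so that $\sum_a|\theta_a|=O(L)$. The log-likelihood ratio of the draws is $\frac12\sum_a(\theta_aZ_a-r_0\ln(1+\theta_a))$, with independent $Z_a\sim\chi^2_{r_0}$. With probability $1-O(\delta)$ it is $O(r_0L^2+L\sqrt{r_0\lambda}+L\lambda)=O(\epsilon)$. The final check fails with probability $O(\delta)$, because $3(\sqrt p+\sqrt{2\lambda})/\sqrt{r_0}\le\eta_0$.

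If that check succeeds, then $D\supseteq S_{2k+1}$. Therefore $\bar G\preceq G_D\preceq\bar G+4kL\hat G$ and $G_R\succeq G_D-4kL\hat G$. Since $kL\le2\eta_0$, this gives (4). ∎

From now on we fix $\hat G$ and change basis so that $\hat G=I$. Rows of $D$ have $\|x_j\|^2\le4L$. Every $R$ in (4) has $G_R\succeq0.9I$ and $G_R\succeq(1+\gamma)\tilde G$, so Step 3 is well defined. Also $\tilde G\succeq G_D/(1+O(\eta_0+\gamma))$ and $G_D\succeq G_{S_0}$, which is the matrix inequality in (iii).

### A.3 Trimming

Since $\nabla F=\big(-\sum_j\psi(u_j)x_j,\ \frac12(n-\sum_j\psi(u_j)^2)\big)$, the minimizers of $F$ are the solutions of
$$\sum_j\psi(u_j)x_j=0,\qquad\sum_j\psi(u_j)^2=n.\tag{5}$$

**Claim A.3.** *Suppose $(b,s)$ solves (5), and $V=\{j:|u_j|\le2K\}$ omits fewer than $k$ rows. Let $F'$ be the objective of the same input or of a neighbor. Then $F'$ has a unique minimizer $(b',s')$, and*
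$$\|b'-b\|^2+n(s'-s)^2\le10^4K^2L_*s^2,\qquad|u_j'-u_j|\le K/k\quad\text{for }j\in V\setminus\{i\}.$$

*Proof.* Translate and rescale $y$ so that $(b,s)=(0,1)$. Represent the point $(v,1+t)$ by $\theta=(v,\sqrt n\,t)$, and put $a_j=(x_j,u_j/\sqrt n)$. For $j\in V$ we have $\|a_j\|^2\le4L_*$, and the standardized residual at $\theta$ is $u_j-a_j^\top\theta/(1+t)$.

On the ball $\|\theta\|\le100K\sqrt{L_*}$ we have $|t|\le100L_*\le\frac12$. So these residuals move by at most $400KL_*\le K/k$ and stay where $H$ is quadratic. The $j$-th term of the objective then exceeds its tangent plane at 0 by exactly $(a_j^\top\theta)^2/(2(1+t))$. The remaining terms are convex. Hence, on the ball,
$$F'(\theta)\ge F'(0)+\nabla F'(0)^\top\theta+\tfrac13\theta^\top\Lambda\theta,\qquad\Lambda=\sum_{j\in V\setminus\{i\}}a_ja_j^\top .$$

The upper-left block of $\Lambda$ is at least $0.9I$. By (5), its last diagonal entry is at least $1-16kK^2/n$, and its off-diagonal block has norm at most $8kK\sqrt{L/n}\le4kL_*$. So $\Lambda\succeq I/2$.

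Only row $i$ contributes to $\nabla F'(0)=\nabla F'(0)-\nabla F(0)$, so its norm is at most $16K\sqrt{L_*}$. Thus $F'>F'(0)$ on the boundary of the ball, and all minimizers lie inside it. The minimizer is unique, because $\Lambda\succ0$ makes the terms in $V\setminus\{i\}$ sum to a strictly convex function there. ∎

**Claim A.4.** *The output $(b_0,s_0)$ of Step 2 is private. If Step 2 does not abort, then $|J|<k$, and the residuals $e_j$ under the OLS fit on $R$ satisfy*
$$|e_j|\le5K\hat\sigma\ \text{ for }j\in R,\qquad|e_j|\ge3K\hat\sigma\ \text{ for }j\in J.$$
*If $y_D$ is uniform on a fiber, Step 2 returns $J=\emptyset$ with a probability $\pi_0\ge1-5\delta$ that is the same for all fibers.*

*Proof.* Claim A.3 gives $V_\ell\setminus\{i\}\subseteq V'_{\ell+1}$, so the test is private. It also shows that $\ln s$ moves by $O(K\sqrt{L_*/n})$. Given $s_0\ge0.95s$, it shows that $b$ moves by $O(s_0K\sqrt{L_*})$. Both shifts are $O(\epsilon/\sqrt\lambda)$ standard deviations of the noise.

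Except with probability $3\delta$, we have $|\xi_0|\le\sqrt{2\lambda}$ and $|x_j^\top\xi|\le2\sqrt{2L\lambda}$ for all $j$. Then $|\ln(s_0/s)|$ and $|x_j^\top(b_0-b)|/(Ks)$ are $O(L_*\lambda/\epsilon)=o(1)$, so the final check succeeds. This proves privacy.

After that check, $|u_j|\le4.3K$ on $R$ and $|u_j|\ge3.7K$ on $J$. So $J$ is disjoint from $V_k$, and $|J|<k$. Comparing with (5), in which only rows outside $V_k$ can differ, gives
$$\Big\|\sum_{j\in R}u_jx_j\Big\|=O(kK\sqrt L),\qquad\sum_{j\in R}u_j^2=n\pm O(kK^2).$$
Hence $|x_j^\top(\hat\beta-b)|=O(kLKs)=o(1)Ks$ for all $j\in D$, and $\hat\sigma=(1\pm o(1))s$. The residual bounds follow.

Step 2 is equivariant under $y\mapsto\alpha y+Xc$ for $\alpha>0$, and these maps carry any fiber to any other. So $\pi_0$ does not depend on the fiber. On a fiber, the OLS residual vector $\zeta$ has a uniform direction in a space of dimension at least $n/2$. Except with probability $2\delta$, all $|\zeta_j|$ are therefore at most $K\|\zeta\|/\sqrt n$. In that case the OLS estimate on $D$ and $s=\|\zeta\|/\sqrt n$ solve (5), and by Claim A.3 they form the unique minimizer. The score is then 0, and nothing is trimmed. ∎

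### A.4 The Projection

Fix a set $R$ as in (4), with statistics $W,G,\hat\beta,\rho>0$. Put $N=|R|-p$ and $m=N-r$. The vector $Qy_R$ is uniform on the fiber of $W$ for the design $QX_R$. The hold-out has $m$ residual degrees of freedom and
$$W^\circ=W-[\tilde X;\tilde y]^\top[\tilde X;\tilde y],\qquad G^\circ=G-\tilde G .$$
Define $\Phi_N(W)=\nu_N(\det G)^{-1/2}\rho^{N/2-1}$.

**Claim A.5.** *The candidate $\tilde y$ has density $f_R=\Phi_m(W^\circ)/\Phi_N(W)$ on the set where $\rho^\circ>0$. For any fixed $x$ with $\|x\|^2\le4L$, we have $h^\circ:=x^\top(G^\circ)^{-1}x\le5L+5\epsilon^2/\lambda^2$. With probability $1-O(e^{-\lambda})$,*
$$|x^\top(\beta^\circ-\hat\beta)|=O(\epsilon\hat\sigma/\sqrt\lambda),\qquad|\hat\sigma^2/(\sigma^\circ)^2-1|=O(\epsilon/\lambda).\tag{6}$$

*Proof.* The upper-left $r\times r$ block of the residual projector of $QX_R$ is $P=I-\tilde XG^{-1}\tilde X^\top$. So we may write
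$$\tilde y=\tilde X\hat\beta+\sqrt\rho\,P^{1/2}\omega,$$
where $\omega$ consists of the first $r$ coordinates of a uniform unit vector in $\mathbb R^N$. We have $\det P=\det G^\circ/\det G$ and $P^{-1}=I+\tilde X(G^\circ)^{-1}\tilde X^\top$.

The hold-out's sum of squares at $\hat\beta+d$ is $\rho+d^\top Gd-\|\sqrt\rho P^{1/2}\omega-\tilde Xd\|^2$. Minimizing over $d$ gives
$$\rho^\circ=\rho(1-\|\omega\|^2),\qquad\beta^\circ-\hat\beta=-\sqrt\rho\,(G^\circ)^{-1}\tilde X^\top P^{1/2}\omega .$$
The formula for $f_R$ follows from the density of $\omega$.

Let $h=x^\top G^{-1}x\le5L$. Since $G\succeq(1+\gamma)\tilde G$, we have $h^\circ-h\le h/\gamma\le5\epsilon^2/\lambda^2$. Moreover $\|P^{1/2}\tilde X(G^\circ)^{-1}x\|^2=h^\circ-h$. This gives the first bound in (6).

Finally, $\hat\sigma^2/(\sigma^\circ)^2-1$ is distributed as
$$\frac rN\Big(\frac{\chi^2_r/r}{\chi^2_m/m}-1\Big).$$
With probability $1-O(e^{-\lambda})$ this is $O(\sqrt{\lambda r/(Nm)})$, which is $O(\epsilon/\lambda)$ by (3). ∎

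**Claim A.6.** *Given $(\hat G,b_0,s_0)$, the candidate $\tilde y$ is private.*

*Proof.* For neighbors, $R$ and $R'$ can differ only in row $i$. We compare each with $R\setminus\{i\}$, which also satisfies (4). It thus suffices to add or delete one row $a$, starting from a set $R_1$ and ending at a set $R_2$. By Claim A.4 and (2), the residual of $a$ under the fit on $R_1$ satisfies $|e|\le6K\hat\sigma$ in either direction.

Put $\phi_N(W)=\ln\Phi_{N+\varsigma}(W+\varsigma aa^\top)-\ln\Phi_N(W)$. The same row enters or leaves both $W$ and $W^\circ$, so
$$\ln(f_{R_2}/f_{R_1})=\phi_m(W^\circ)-\phi_N(W).$$
By (2),
$$\phi_N(W)=\ln\frac{\nu_{N+\varsigma}}{\nu_N}+\frac\varsigma2\ln\rho-\frac12\ln(1+\varsigma h)+\frac{N+\varsigma-2}2\ln\Big(1+\frac{\varsigma e^2}{(1+\varsigma h)\rho}\Big).$$
Stirling's formula gives $\ln(\nu_{N+\varsigma}/\nu_N)=\frac\varsigma2\ln\frac{2\pi}N+O(1/N)$. Since $e^2=O(\lambda\hat\sigma^2)$,
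$$\phi_N(W)=\frac\varsigma2\Big(\ln(2\pi\hat\sigma^2)+\frac{e^2}{\hat\sigma^2}\Big)+O\Big(h\lambda+\frac{\lambda^2}N\Big).$$

On the event (6), the argument of the last logarithm is $1\pm o(1)$ for the hold-out too. So $f_{R_2}>0$, and the same expansion holds for $\phi_m(W^\circ)$. Both error terms are $O(\epsilon)$, by (1), (3) and Claim A.5. By (6) and $|e|=O(\sqrt\lambda\,\hat\sigma)$, the main terms differ by $O(\epsilon)$. ∎

### A.5 The Exact Correction

**Claim A.7.** *On every input, Steps 4 and 5 abort with probability $O(\delta)$.*

*Proof.* Except with probability $O(\delta)$, the bounds (6) hold for all rows of $J$. By Claim A.4, each such row then has hold-out residual at least $2K\sigma^\circ$ in absolute value. Also $\sum_{j\in J}h_j^\circ=o(1)$. Therefore
$$\rho^\bullet-\rho^\circ\ge\frac{4|J|K^2(\sigma^\circ)^2}{1+o(1)},$$
and Step 4 succeeds.

For Step 5, let $y_D$ be uniform on its fiber. When nothing is trimmed, the law of the candidate depends only on the fiber. So $g_\emptyset=\pi_0f_D$.

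Now fix $I\subseteq D$ with $1\le t=|I|<k$. Apply Step 3 to $D\setminus I$ *whether or not* Step 2 selects $I$. The vector $(\tilde y,y^\circ,y_I)$ is an orthogonal image of $y_D$. It is uniform on the corresponding fiber of the design that stacks $\tilde X$, $X^\circ$ and $X_I$. Hence $\tilde y$ has the same density $f_D$ as in the untrimmed case.

Given $\tilde y$, the vector $(y^\circ,y_I)$ is again uniform on a fiber. Its residual space has dimension $m+t$, where $m=|D\setminus I|-p-r$. The quantity $\rho^\circ$ is the squared length of the residual's projection onto the $m$-dimensional subspace that vanishes on $I$. So
$$(\rho^\bullet-\rho^\circ)/\rho^\circ\sim\chi^2_t/\chi^2_m\quad\text{independently of }\tilde y .$$
By (3), $tK^2\le m$. The check in Step 4 therefore succeeds with conditional probability
$$q_I\le\mathbb E\exp\Big(\frac{\chi^2_t}4-\frac{tK^2\chi^2_m}{4m}\Big)=2^{t/2}\Big(1+\frac{tK^2}{2m}\Big)^{-m/2}\le(\sqrt2\,e^{-2\lambda})^t .$$

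Requiring in addition that Step 2 select $I$ can only lower the density. Thus $g_I\le q_If_D$, and
$$\sum_{I\ne\emptyset}g_I\le f_D\sum_{t\ge1}(\sqrt2\,ne^{-2\lambda})^t\le\delta f_D .$$
This bound holds pointwise and for every fiber. The real candidate has $f_D(\tilde y)>0$, since $\rho^\bullet\ge\rho^\circ>0$. So on every input it is accepted with probability at least $\pi_0/(\pi_0+\delta)\ge1-2\delta$. ∎

*Proof of Theorem 3.1.* Part (i) follows by composing Claims A.2, A.4 and A.6, and then applying Claim A.7.

For (ii), condition on the outcome of Step 1, which reads only $X$. Under the model, $y_D$ is uniform on its fiber given its statistic $W$. Given $W$, the released vector has sub-probability density
$$\Big(\sum_Ig_I\Big)\cdot\frac{g_\emptyset}{\sum_Ig_I}=\pi_0f_D .$$
The average of $f_D$ over $W$ is the density of the first $r$ coordinates of $Qy_D$. Here $Q$ is the matrix of Step 3 for $R=D$, which is orthogonal and independent of $y_D$. That density is $\mathcal N(\tilde X\beta,\sigma^2I_r)$. Since $\pi_0$ does not depend on $(\beta,\sigma)$, part (ii) follows.

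The algorithm aborts only if Step 1 does, or else with probability $1-\pi_0\le5\delta$. Together with Section A.2, this proves (iii). Part (iv) was proved in Section A.1. ∎

*Remark.* Step 5 needs no integration, in the manner of the two-coin algorithm [GŁR17]. Pick $I$ with probability proportional to $q_I$, where $q_\emptyset=1$. Draw $Q$ and $(y^\circ,y_I)$ given $\tilde y$ and given success in Step 4. Rotate back and run Step 2 on the result. Repeat until Step 2 returns the chosen $I$, and accept if this $I$ is empty. A round stops at $I$ with probability proportional to $g_I(\tilde y)$, and the expected number of rounds is $1+O(\delta)$. Throughout, we assume exact real arithmetic and exact minimization of $F$.

## Appendix B. Proof of Theorem 4.1

Let $n_1=\lceil1/L\rceil$. The *base design* has $n_1$ copies of $\mathbf e_a/\sqrt{n_1}$ for each standard basis vector $\mathbf e_a$, and zero rows elsewhere. It has at most $n/2$ nonzero rows, is $L$-spread, and has $G=I$. We take $\sigma=1$ and $\eta>0$. Note that $\delta\le n^{-2}$ gives $n\delta\le e^{-\lambda/3}$.

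### B.1 The Cost of the Responses

Use the base design with $\beta=\sqrt{n_1}\,\mu\,\mathbf e_1$. Regard the algorithm as a function of the $n_1$ responses $y\sim\mathcal N(\mu\mathbf 1,I)$ in the first block, with all other responses as internal randomness.

When $\tilde G\succeq I/(1+\eta)$, add independent Gaussian noise to $\tilde\beta_1/\sqrt{n_1}$ to bring its variance to exactly $(1+\eta)/n_1$. Otherwise output $\bot$. This gives an $(\epsilon,\delta)$-differentially private $M(y)$. Its law on $\mathbb R$ is $\pi\,\mathcal N(\mu,(1+\eta)/n_1)$, where $\pi\ge0.99$ does not depend on $\mu$. The mean $\bar y$ is complete and sufficient. Hence the law of $M$ given $\bar y$ must be $\pi\,\mathcal N(\bar y,\eta/n_1)$.

We use couplings, as in [KV18]. Let $y\sim\mathcal N(0,I)$ and $g\le\lambda/(20\epsilon)$. Couple $y$ with a vector $y'$ so that they differ in at most $2g$ places on an event $E$ of probability at least $0.9$. For either choice $c=0$ or $c=\bar y$, we have $\Pr[M(y)\le c]\ge0.49$. Group privacy gives
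$$\Pr[M(y')\le c\text{ and }E]\ge0.39e^{-\lambda/10}-n\delta\ge e^{-\lambda/5}.\tag{7}$$

*Case $\gamma_0\le1000$.* Put $g=\lambda/(4000\epsilon)$ and $q=2g/(n_1\epsilon)\le\gamma_0/2000$. Define $u$ by $\Pr[|y_1|>u]=q$, so that $u^2=\Omega(\ln(2+1/\gamma_0))$. Form $y'$ by flipping the sign of each $y_j<-u$ independently with probability $\epsilon$.

The number of flips is binomial with mean $g$, which is large. Let $E$ be the event that it lies in $[g/2,2g]$. On $E$ we have $\bar y'-\bar y\ge ug/n_1$. So (7) with $c=\bar y$ gives
$$\Pr[M(y')-\bar y'\le-ug/n_1]\ge e^{-\lambda/5}.$$
The likelihood ratio of $y'$ to $y$ has second moment $(1+q\epsilon^2)^{n_1}\le e^{\lambda/10}$. By Cauchy–Schwarz,
$$e^{-2\lambda/5}\le e^{\lambda/10}\exp\Big(-\frac{u^2g^2}{2n_1\eta}\Big).$$
Thus $\eta\ge u^2g^2/(n_1\lambda)=\Omega(\gamma_0\ln(2+1/\gamma_0))$.

*Case $\gamma_0>1000$.* Put $g=\lambda/(20\epsilon)$. Couple each $y_j$ maximally with $y_j'\sim\mathcal N(g/n_1,1)$. The expected number of differences is at most $g/2$. So (7) with $c=0$ gives
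$$e^{-\lambda/5}\le\exp\Big(-\frac{g^2}{2n_1(1+\eta)}\Big).$$
Thus $1+\eta\ge\gamma_0/320$, and $\eta=\Omega(\gamma_0)$.

### B.2 The Cost of the Design

Exactness forces $\tilde G\preceq G$ almost surely. To see this, apply the data-processing inequality for $\chi^2$-divergence to the parameters $\beta$ and $0$, with $\tilde G=0$ on $\bot$. It gives $\mathbb E\exp(\beta^\top\tilde G\beta)\le\exp(\beta^\top G\beta)$. Now scale $\beta$ to infinity along a countable dense set of directions.

Let $d=p-1$. If $d<64\lambda$, then $L\sqrt{p\lambda}/\epsilon=O(\gamma_0)$, and Section B.1 suffices. Otherwise we use fingerprinting [DTTZ14, BSU17], with the replication idea of [SU16].

Put $g=\lfloor\lambda/(10\epsilon)\rfloor$ and $t=\lfloor\sqrt{d/\lambda}/8\rfloor$. By (1), $gt\le1/L$. For $b_1,\dots,b_t\in\{\pm1\}^d$, replace $gt$ zero rows of the base design by $g$ copies of each $\sqrt{L/2}\,(1,b_j/\sqrt d)$. The design remains $L$-spread, and $I\preceq G\preceq2I$. Take $\beta=0$.

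The last $d$ entries of the first column of $G$ equal $\frac{Lgt}{2\sqrt d}\,\bar b$. With probability at least $0.99$, we have $\|G-\tilde G\|\le2\eta$. Suppose that $\eta\le Lgt/40$. Rescale those entries of $\tilde G$ and clip them to $[-1,1]$. This gives a vector $M$ with
$$\mathbb E\|M-\bar b\|^2\le0.01d+0.04d .$$

Draw $\mu$ uniformly from $[-1,1]^d$, and draw the $b_j$ independently with independent coordinates and mean $\mu$. For each coordinate $a$,
$$\mathbb E\Big[M_a\sum_j(b_{ja}-\mu_a)\,\Big|\,\mu\Big]=(1-\mu_a^2)\,\frac{\partial}{\partial\mu_a}\mathbb E[M_a\mid\mu].$$
Integration by parts and Cauchy–Schwarz give
$$\sum_j\mathbb E\langle M,b_j-\mu\rangle=2\,\mathbb E\langle\mu,M\rangle\ge2\Big(\frac d3-d\sqrt{\frac{0.05}3}\Big)\ge0.4d.\tag{8}$$

If $M$ is computed with an independent copy of $b_j$, Hoeffding's inequality shows that $\langle M,b_j-\mu\rangle>\sqrt{2d\lambda}$ has probability at most $e^{-\lambda}$. By group privacy, the true probability is at most $e^{\lambda/10}(e^{-\lambda}+g\delta)$. Summed over $j$, this is at most $2e^{\lambda/10}n\delta=o(1)$. Each inner product is at most $2d$. So the left side of (8) is at most $t\sqrt{2d\lambda}+o(1)d<0.2d$, a contradiction.

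Hence $\eta>Lgt/40=\Omega(L\sqrt{p\lambda}/\epsilon)$. Together with Section B.1, this proves Theorem 4.1. ∎
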